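\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title{Regularization and global existence for the Boltzmann equation with a cutoff Coulomb cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the spatially inhomogeneous Boltzmann equation with Grad's angular cutoff and a velocity cross section that is not integrable at zero, such as the truncated Rutherford cross section. Alexandre and Villani asked whether such a borderline kinetic singularity is regularizing. We prove that it is: solutions with bounded mass, second moments, entropy and entropy dissipation are strongly compact in $L^1$, however much their initial data oscillate. We also obtain global renormalized solutions with defect measure for large data. Both results come from a compactness criterion, valid for any cross section, which only requires the total cross section to be non-integrable near zero relative velocity. In the Coulomb case, the entropy and its dissipation control an $L^1$ modulus of continuity of order $|\log\delta|^{-1/2}$, and this order is optimal.
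\end{abstract}

\section{Introduction}

The density $f(t,x,v)$ of particles with position $x\in\rr^d$ and velocity $v\in\rr^d$ in a dilute gas, $d\geq2$, is governed by the Boltzmann equation
\begin{equation}\label{be}
\cT f:=\partial_tf+v\cdot\nabla_xf=Q(f):=\int_{\rr^d}\int_{\sph}B(|z|,\theta)\,(f'f'_*-ff_*)\,d\sigma dv_*.
\end{equation}
Here $z=v-v_*$, $\theta$ is the angle between $z$ and $\sigma$, and $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\begin{equation}\label{vp}
v'=\frac{v+v_*}{2}+\frac{|z|}{2}\sigma,\qquad v'_*=\frac{v+v_*}{2}-\frac{|z|}{2}\sigma.
\end{equation}
We write $A(z)=\int_{\sph}B(|z|,\theta)d\sigma\in[0,\infty]$ for the total cross section and $Q^+(f)$ for the gain term. See Villani \cite{vrev} for background. We are interested in two related questions. Does (\ref{be}) have global solutions for large data? Does it immediately damp the oscillations of these data? The known answers fall into three cases.

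\medskip

$\bullet$ When $A$ is locally integrable (and subquadratic at infinity), DiPerna-Lions \cite{dl1,dl2} built global renormalized solutions. There is no damping: Lions \cite{l1,l2} showed that a sequence of solutions converges strongly only if the initial data do.

$\bullet$ When $B$ is not integrable in $\theta$, the entropy dissipation controls some regularity in $v$. See Lions \cite{l3}, Villani \cite{vreg}, Alexandre-Desvillettes-Villani-Wennberg \cite{advw} and, for related $L^p$ bounds, Chaker-Silvestre \cite{cs}. Alexandre-Villani \cite{av} proved strong compactness and the existence of renormalized solutions with defect measure. Their formulation allows a singularity $|z|^{-d}$, but their compactness comes from the angular singularity.

$\bullet$ Neither theory covers $B=|z|^{-d}b(\theta)$ with $b$ integrable. This class contains the cutoff Rutherford cross section
\[
B=|z|^{-3}\sin^{-4}(\theta/2)\un_{\{\theta\geq\theta_{\min}\}},\qquad d=3,
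\]
from which the Landau equation of plasma physics is derived, see \cite{av2,hz}. Section 5 of \cite{av} is devoted to the question ``Is a borderline kinetic singularity regularizing?'' Smooth solutions have since been studied locally in time by He-Yang \cite{hy}, and globally near a Maxwellian by He-Zhou \cite{hz}. As far as we know, both compactness and global existence for large inhomogeneous data have remained open.

\medskip

We answer both questions positively in the third case. The relevant condition turns out to be that $A$ is not integrable near $z=0$, whether this is caused by the angle or by the relative velocity.

\medskip

{\bf Idea of the proof.} Ignore $(t,x)$ and take densities $f_n$ with bounded entropy dissipation $D(f_n)$, such that $f_n\rightharpoonup f$ and $\sqrt{f_n}\rightharpoonup g$. The function $f-g^2\geq0$ measures the oscillations. We show that
\begin{equation}\label{idea}
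\iint A(v-v_*)\,(f-g^2)(v)\,f(v_*)\,dvdv_*\leq\sup_nD(f_n).
\end{equation}
Each set $F=\{f-g^2\geq\e\}$ thus has finite energy $\iint_{F\times F}A(v-v_*)dvdv_*$. If $A$ is not integrable at $0$, this forces $F$ to be Lebesgue-null.

\medskip

To get (\ref{idea}) we compare $f$ with $Q^+(f)$, which is more regular. This idea is due to Lions \cite{l1,l3}, see also \cite{vreg}. The final energy argument is a version of one of Fournier \cite{f}. He proved that, for a linearized homogeneous planar equation with cutoff and velocity cross section $|z|^\gamma$, $\gamma\in(-2,-1)$, the uniform law on a circle becomes a function. In his formal argument for the nonlinear equation, a finite Riesz energy forces the circle to carry no mass.

Our solutions are those of \cite{av}, and we do not prove that the defect measure vanishes. For singularities stronger than $|z|^{-d}$, our estimates on the entropy dissipation still hold, but we have no existence result.

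The results are stated in Section \ref{res} and proved in Section \ref{pr}. The appendix contains the auxiliary estimates.

\section{Main results}\label{res}

A cross section is a measurable function $B(r,\theta)\geq0$ vanishing for $\theta>\pi/2$. One reduces to this case by the usual symmetrization $\sigma\to-\sigma$. We set $k(r,\theta)=r^dB(r,\theta)$. We denote by $\bb(v,r)$ the closed ball, with $\bb_r=\bb(0,r)$, and by $\tau_w$ the translation by $w$. For $f=f(v)\geq0$, let
\begin{gather*}
N(f)=\int f(1+|v|^2+|\log f|)dv,\\
D(f)=D_B(f)=\frac14\iiint B\,(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}\,d\sigma dv_*dv.
\end{gather*}
The function $(a-b)\log(a/b)$ is extended to $[0,\infty)^2$ by lower semicontinuity. For $f=f(t,x,v)\geq0$, let
\[
E_T(f)=\sup_{t\leq T}\iint f(1+|x|^2+|v|^2+|\log f|)dxdv+\int_0^T\!\!\int D(f(t,x,\cdot))dxdt.
\]

{\bf Assumption $(A1)$:} $\int_{\bb_r}A(z)dz=\infty$ for every $r>0$.

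{\bf Assumption $(A2)$:} $A(z)<\infty$ for $z\neq0$, $A(z)=o(|z|^2)$ at infinity, and $r\mapsto k(r,\theta)$ is nondecreasing for each $\theta$.

{\bf Assumption $(A3)$:} $B(r,\theta)\geq r^{-d}b(\theta)$ for $r\leq1$, where $b\geq0$ is not a.e.\ zero.

\medskip

Note that $(A3)$ implies $(A1)$. All three hold for $B=|z|^{-d}b(\theta)$ with $0<\int b\,d\sigma<\infty$, and thus for the cutoff Rutherford cross section. The weaker singularity $|z|^{-d}b(\theta)/\log(2+1/|z|)$ still satisfies $(A1)$ and $(A2)$.

We now recall the renormalized formulation of \cite{av}. Under $(A2)$, put
\[
\tilde A(z)=|z|^{-d}\int_{\sph}k\Big(\frac{|z|}{\cos(\theta/2)},\theta\Big)d\sigma,\qquad
\lambda_0=|\sph|\int_{\sph}k(0+,\theta)\log\frac1{\cos(\theta/2)}d\sigma,
\]
and consider the nonnegative measure $S=\lambda_0\delta_0+(\tilde A-A)dz$. This is the kernel of the cancellation lemma of \cite{advw,av}. Call $\beta\in C^2([0,\infty))$ \emph{admissible} if it is bounded, concave and nondecreasing, with $\beta(0)=0$. Writing $\dot\beta$ for its derivative, one interprets $\dot\beta(f)Q(f)$ as $R_1+R_2+R_3$, where
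\begin{gather*}
R_1=-[\beta(f)-f\dot\beta(f)]\;S*_vf,\\
\langle R_2,\varphi\rangle=\int B\,f_*\beta(f)\,(\varphi'-\varphi)\,d\sigma dv_*dvdxdt,\\
R_3=\iint B\,f'_*\,[\beta(f)+\dot\beta(f)(f'-f)-\beta(f')]\,d\sigma dv_*.
\end{gather*}
By concavity, $0\leq\beta(f)-f\dot\beta(f)\leq\|\beta\|_\infty$ and the integrand of $R_3$ is nonnegative. Estimate (\ref{om}) below shows that $R_1$ and $R_2$ are well-defined distributions.

\begin{defin}\label{df}
Assume $(A2)$. A function $f\geq0$ is a renormalized solution with defect measure of (\ref{be}), or simply a solution, if

(a) $t\mapsto f(t)$ is weakly continuous from $[0,\infty)$ to $L^1(\rr^{2d})$, its mass is constant, and $E_T(f)<\infty$ for all $T$;

(b) for every admissible $\beta$, $R_3$ is locally integrable and $\cT\beta(f)\geq R_1+R_2+R_3$ in the sense of distributions on $(0,\infty)\times\rr^{2d}$.
\end{defin}

As observed in \cite{av}, a smooth and rapidly decaying solution in this sense is classical: (b) gives $\cT f\geq Q(f)$, and the conservation of mass forces equality.

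\begin{theo}\label{main}
Assume $(A1)$ and $(A2)$.

(i) Let $f_0\geq0$ satisfy $I_0=\iint f_0(1+|x|^2+|v|^2+|\log f_0|)<\infty$. There is a solution with $f(0)=f_0$, and $E_T(f)$ is bounded in terms of $d,T,I_0$. It conserves momentum, its energy is at most that of $f_0$, and for all $t\geq0$,
\begin{equation}\label{hth}
\iint f(t)\log f(t)\,dxdv+\int_0^t\!\!\int D(f)\,dxds\leq\iint f_0\log f_0\,dxdv.
\end{equation}

(ii) Let $(f_n)$ be solutions with $\sup_nE_T(f_n)<\infty$ for all $T$. Then a subsequence converges strongly in $L^1([0,T]\times\rr^{2d})$, for all $T$, to a solution.

(iii) Assume also $(A3)$. For any solution $f$ with $E_T(f)\leq E$, any compact $\cK\subset(0,T)\times\rr^{2d}$ and any $\delta\in(0,\delta_0)$,
\[
\sup_{Y\in\rr^{1+2d},\,|Y|\leq\delta}\|\tau_Yf-f\|_{L^1(\cK)}\leq C|\log\delta|^{-1/2},
\]
where $C$ and $\delta_0>0$ depend only on $d,B,T,\cK,E$.
\end{theo}

No strong convergence of the initial data is assumed in (ii), and no regularity of $f(0)$ is assumed in (iii). The theorem rests on two results about functions of $v$ alone, neither of which uses $(A2)$.

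\begin{theo}\label{comp}
Let $B$ be any cross section satisfying $(A1)$. For every $M$, the set $\{f\geq0:\ N(f)+D(f)\leq M\}$ is strongly compact in $L^1(\rr^d)$.
\end{theo}

\begin{theo}\label{rate}
Assume $(A3)$. There is $C=C(d,b)$ such that for all $f\geq0$, $R\geq1$ and $|w|\leq\delta\leq1/2$,
\[
\|\tau_wf-f\|_{L^1(\bb_R)}\leq C\Big(\frac{R^dD(f)}{|\log\delta|}\Big)^{1/2}+\frac{C}{|\log\delta|}\Big(R^d+\int f\log(2+f)dv\Big).
\]
\end{theo}

Theorem \ref{comp} includes the usual non-cutoff cross sections, for which $A=\infty$. Its assumption is sharp. Indeed, suppose that $A$ is bounded by a polynomial outside each neighbourhood of $0$, as it is under $(A2)$, and that $(A1)$ fails. Then the non-compact sequence $f_n=e^{-|v|^2}(2+\sin nv_1)$ satisfies $D(f_n)\leq C\int A(z)e^{-|z|^2/2}dz<\infty$. Likewise, if $(A2)$ holds and $(A1)$ fails, we are in the DiPerna-Lions setting, where oscillations propagate.

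The order $|\log\delta|^{-1/2}$ in Theorem \ref{rate} is optimal when $B=|z|^{-d}b(\theta)$ with $b$ integrable. For small $\delta$, take $f=e^{-|v|^2}(2+a\sin(v_1/\delta))$ with $a=|\log\delta|^{-1/2}$. Then
\[
D(f)\leq Ca^2\int|z|^{-d}\min(1,|z|^2/\delta^2)e^{-|z|^2/2}dz\leq C,
\]
while $\|\tau_{\delta e_1}f-f\|_{L^1(\bb_1)}\geq ca$. The entropy term cannot be dropped either, since $D$ vanishes on arbitrarily concentrated Maxwellians.

\section{Proofs}\label{pr}

We approximate $B$ by $B^{(n)}=B\un_{\{|z|\geq1/n\}}$, $n\geq1$, which satisfies $(A2)$ if $B$ does. For $K\geq2$ we use the admissible function $\beta_K(s)=Ks/(K+s)$. It is $1$-Lipschitz, and $0\leq s-\beta_K(s)\leq sK^{-1/2}+s\un_{\{s>\sqrt K\}}$. Hence
\begin{equation}\label{tr}
\|f(t)-\beta_K(f(t))\|_{L^1(\rr^{2d})}\leq CE_T(f)/\log K\qquad(t\leq T).
\end{equation}

\begin{prop}\label{rout}
Assume $(A2)$. Let either $B_n=B$ for all $n$, or $B_n=B^{(n)}$ for all $n$. Let $f_n$ be a solution with cross section $B_n$.

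(i) Suppose $E_T(f_n)\leq E$, and let $\chi\in C_c^\infty((0,T)\times\rr^{2d})$ with $0\leq\chi\leq1$. Then $h=\chi\beta_K(f_n)/K$ satisfies
\begin{equation}\label{th}
|\langle\cT h,\varphi\rangle|\leq\Lambda(\|\varphi\|_\infty+\|\nabla_v\varphi\|_\infty)\quad\hbox{for all }\varphi\in C^\infty(\rr^{1+2d}),
\end{equation}
where $\Lambda$ depends only on $d,B,T,E,\chi$.

(ii) Suppose that, for all $T$, $\sup_nE_T(f_n)<\infty$ and $f_n\to f$ in $L^1([0,T]\times\rr^{2d})$. Then $f$, modified on a null set, is a solution with cross section $B$, and $f_n(t)\rightharpoonup f(t)$ in $L^1$ for every $t\geq0$.

(iii) The conclusion of Theorem \ref{main}-(i) holds for each $B^{(n)}$, with a bound on $E_T$ independent of $n$.
\end{prop}

This proposition follows the lines of \cite{dl1,av} and does not use $(A1)$, so we postpone its proof.

The entropy dissipation enters through the following inequality, valid for any cross section with $A$ bounded and any nonnegative $f\in L^1(\rr^d)$:
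\begin{equation}\label{key}
\int\Big(\sqrt{Q^+(f)}-\sqrt{f\,(A*f)}\Big)^2dv\leq\iiint B\Big(\sqrt{f'f'_*}-\sqrt{ff_*}\Big)^2d\sigma dv_*dv\leq D(f).
\end{equation}
The first bound is the triangle inequality in $L^2(B\,d\sigma dv_*)$ at fixed $v$. The second is $4(\sqrt a-\sqrt b)^2\leq(a-b)\log(a/b)$.

We first prove the compactness criterion, allowing the cross section to vary.

\begin{lem}\label{lc}
Let $(B_n)$ be a nondecreasing sequence of cross sections whose limit $B$ satisfies $(A1)$. If $f_n\geq0$ and $N(f_n)+D_{B_n}(f_n)\leq M$, then a subsequence of $(f_n)$ converges strongly in $L^1(\rr^d)$.
\end{lem}

\begin{proof}
{\it Step 1.} The sequence is tight and uniformly integrable. After extraction, $f_n\rightharpoonup f$ in $L^1$ and $\sqrt{f_n}\rightharpoonup g$ in $L^2$, and $g^2\leq f$ by convexity. It is enough to prove that $g^2=f$. Indeed, then $\|\sqrt{f_n}\|_2\to\|g\|_2$, so that $\sqrt{f_n}\to g$ in $L^2$ and $f_n\to f$ in $L^1$.

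\smallskip
{\it Step 2.} We prove that
\begin{equation}\label{osc}
\int(A*f)(f-g^2)dv\leq M.
\end{equation}
Fix $m$, set $\bar B=\min(B_m,m)\un_{\{|z|\leq m\}}$, and let $\bar A$ be its total cross section. Let $P_n$ be the gain term of $f_n$ for $\bar B$, and $L_n=\bar A*f_n$. For $n\geq m$ we have $\bar B\leq B_n$, so (\ref{key}) gives
\[
\|\sqrt{P_n}-\sqrt{f_nL_n}\|_2^2\leq M.
\]
By Lemma \ref{gain}-(ii), along a further subsequence, $P_n$ converges in $L^1$ to some $P$. Thus $\sqrt{P_n}\to\sqrt P$ in $L^2$. Since $\bar A$ is bounded, $L_n$ converges pointwise and boundedly to $L=\bar A*f$. Egorov's theorem, tightness and uniform integrability then give
\[
\|\sqrt{f_nL_n}-\sqrt{f_nL}\|_2^2\leq\int f_n|L_n-L|\to0.
\]
As $L\in L^\infty$ and $\sqrt{PL}\in L^2$, we conclude that
\begin{align*}
M\geq\lim_n\|\sqrt P-\sqrt{f_nL}\|_2^2&=\int(P-2g\sqrt{PL}+fL)\\
&=\int(\sqrt P-g\sqrt L)^2+\int L(f-g^2).
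\end{align*}
When $m\to\infty$, $\bar A$ increases to $A$, and (\ref{osc}) follows by monotone convergence.

\smallskip
{\it Step 3.} Let $\e>0$ and $F=\{f-g^2\geq\e\}$. This set has finite measure, and $f\geq\e$ on it. By (\ref{osc}),
\[
\int A(z)\,|F\cap(F+z)|\,dz=\iint_{F\times F}A(v-v_*)dvdv_*\leq M\e^{-2}.
\]
But $|F\cap(F+z)|\to|F|$ as $z\to0$, as in the classical theorem of Steinhaus. So $(A1)$ implies $|F|=0$. Since $\e$ is arbitrary, $g^2=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Lemma \ref{lc} with $B_n=B$ gives relative compactness, and the set is closed by Fatou's lemma.
\end{proof}

For the quantitative estimate, we use (\ref{key}) at a single well-chosen scale.

\begin{proof}[Proof of Theorem \ref{rate}]
We may suppose that the right-hand side is finite. Decreasing $b$, we may also suppose that it is bounded and supported in $[\theta_0,\pi/2]$ for some $\theta_0\in(0,\pi/2)$. Define $\kappa\in(0,1/4)$ by $1-2\kappa=\cos(\theta_0/2)$. On the support of $b$,
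\begin{equation}\label{geo}
|v'-v|=|z|\sin(\theta/2)\leq|z|\cos(\theta/2)=|v'-v_*|\leq(1-2\kappa)|z|.
\end{equation}
We put $K=\delta^{-1/(d+6)}>1$, $g=\min(f,K)$ and $\rho=\int f$.

\smallskip
{\it Step 1: choice of a scale.} Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1-\kappa]$ and to $0$ on $[1,\infty)$. Let $B_r=r^{-d}\chi(|z|/r)b(\theta)$. Summing a geometric series gives $\sum_{j\geq0}B_{2^{-j}}\leq2B$. At least $\log_2K$ of the numbers $2^{-j}$ lie in $[1/K,1]$. Hence, for some $r\in[1/K,1]$,
\begin{equation}\label{sc}
\Delta:=D_{B_r}(f)\leq CD(f)/|\log\delta|.
\end{equation}
Let $P$ and $P_g$ be the gain terms of $f$ and $g$ for $B_r$. Let $A_r$ be the total cross section of $B_r$, and $L=A_r*f$. We will compare $f$ with
\[
G=\frac{P_g}{L+\eta},\qquad\hbox{where}\quad\eta=(\Delta/R^d)^{1/2}+1/K.
\]

{\it Step 2: lower bounds for $L$.} Let $m(v)=r^{-d}\int_{\bb(v,\kappa r)}f$. Then $L\geq cm$. Moreover, if $B_r(|z|,\theta)>0$, then (\ref{geo}) shows that $\bb(v',(1-\kappa)r)$ contains both $\bb(v,\kappa r)$ and $\bb(v_*,\kappa r)$. Thus
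\begin{equation}\label{low}
L(v')\geq c\max(m(v),m(v_*)).
\end{equation}
Next, with the convention $0/0=0$,
\begin{equation}\label{cov}
\int_{\bb(u,s)}\frac fm\,dv\leq Cs^d\qquad\hbox{for all }u\in\rr^d,\ s\geq r.
\end{equation}
Indeed, the ball is covered by $C(s/r)^d$ cubes $q$ of diameter $\kappa r$. On each of them $m\geq r^{-d}\int_qf$, so that $\int_qf/m\leq r^d$.

\smallskip
{\it Step 3: $f$ is close to $G$.} Write
\[
f-G=\frac{\eta f}{L+\eta}+\frac{fL-P}{L+\eta}+\frac{P-P_g}{L+\eta}=:J_1+J_2+J_3.
\]
By (\ref{cov}), $\|J_1\|_{L^1(\bb_{2R})}\leq C\eta R^d$.

Let $u=|\sqrt P-\sqrt{fL}|$. Then $|fL-P|\leq u^2+2u\sqrt{fL}$, and $\int u^2\leq\Delta$ by (\ref{key}). The Cauchy-Schwarz inequality and (\ref{cov}) yield
\[
\|J_2\|_{L^1(\bb_{2R})}\leq\frac\Delta\eta+2\Delta^{1/2}\Big(\int_{\bb_{2R}}\frac fL\Big)^{1/2}\leq C(R^d\Delta)^{1/2}.
\]

For $J_3$, we exchange pre- and post-collisional velocities and use that $0\leq ff_*-gg_*\leq(f-g)f_*+f(f-g)_*$. By (\ref{low}) the two resulting terms have the same bound, and
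\begin{align*}
\|J_3\|_{L^1(\rr^d)}&=\iiint B_r\frac{ff_*-gg_*}{L(v')+\eta}d\sigma dv_*dv\\
&\leq C\int(f-g)(v)\Big(r^{-d}\int_{\bb(v,r)}\frac{f_*}{m_*}dv_*\Big)dv\leq C\int(f-g),
\end{align*}
again by (\ref{cov}). Altogether,
\begin{equation}\label{ap1}
\|f-G\|_{L^1(\bb_{2R})}\leq C(R^d\Delta)^{1/2}+\frac{CR^d}K+\frac C{\log K}\int f\log(2+f).
\end{equation}

{\it Step 4: $G$ is regular.} Since $\|A_r\|_1\leq C$, we have $\|P_g\|_\infty\leq CK^2$ and $\|P_g\|_1\leq CK\rho$. Hence $\|P_g\|_2^2\leq CK^3\rho$. As $|\xi|\leq1+|\xi|^{d-1}$, Lemma \ref{gain}-(i) gives
\[
\|\tau_wP_g-P_g\|_2^2\leq C\delta\int|\xi||\widehat{P_g}(\xi)|^2d\xi\leq C\delta r^{1-d}K^3\rho\leq C\delta K^{d+2}\rho.
\]
Also $\|\tau_wL-L\|_1\leq\delta\|\nabla A_r\|_1\,\rho\leq C\delta K\rho$. Using $\eta\geq1/K$ and $\delta=K^{-d-6}$, we find
\begin{align*}
\|\tau_wG-G\|_{L^1(\bb_R)}&\leq CKR^{d/2}\|\tau_wP_g-P_g\|_2+K^2\|P_g\|_\infty\|\tau_wL-L\|_1\\
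&\leq C\delta^{1/2}K^{(d+4)/2}(R^d\rho)^{1/2}+C\delta K^5\rho\leq C(R^d+\rho)/K.
\end{align*}
We combine this with (\ref{sc}) and (\ref{ap1}). The result follows because $1/K\leq1/\log K=(d+6)/|\log\delta|$ and $\rho\leq C\int f\log(2+f)$.
\end{proof}

The transport operator now carries the regularity from $v$ to $(t,x)$. Below, $\tau_y$ acts on $(t,x)$ and $\tau_w$ acts on $v$.

\begin{lem}\label{trans}
Assume $(A2)$. Let $f$ be a solution with cross section $B$ or $B^{(n)}$, with $E_T(f)\leq E$. Let $U\subset U'$ be compact subsets of $(0,T)\times\rr^d$ and let $R\geq1$. For all $K\geq2$, all $\e\in(0,1)$ and all $|y|\leq1$ with $U\pm y\subset U'$,
\[
\|\tau_yf-f\|_{L^1(U\times\bb_R)}\leq\frac C{\log K}+2\sup_{|w|\leq\e}\|\tau_wf-f\|_{L^1(U'\times\bb_R)}+CK\e^{-d-1}|y|^{1/6},
\]
where $C$ depends only on $d,B,T,E,U',R$.
\end{lem}

\begin{proof}
Let $\zeta_\e$ be a standard mollifier supported in $\bb_\e$, and let $F=\beta_K(f)*_v\zeta_\e$. By (\ref{tr}), and since $\beta_K$ is $1$-Lipschitz, the first two terms bound $2\|f-F\|_{L^1(U'\times\bb_R)}$.

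Take $\chi=1$ on $U'\times\bb_{R+1}$ in Proposition \ref{rout}-(i). On $U'\times\bb_R$ we then have $F(t,x,v)=K\int h(t,x,u)\zeta_\e(v-u)du$. Apply Lemma \ref{avg} with $\psi=\zeta_\e(v-\cdot)$ and integrate over $v\in\bb_R$. This bounds $\|\tau_yF-F\|_{L^1(U\times\bb_R)}$ by the third term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B_n$ and $f_n$ be as in Proposition \ref{rout}, with $\sup_nE_T(f_n)<\infty$ for all $T$. In Steps 1 and 2 we show that $(f_n)$ is relatively compact in each $L^1([0,T]\times\rr^{2d})$.

\smallskip
{\it Step 1.} For $M,\e>0$, let
\[
\alpha_n(M,\e)=\sup\big\{\|\tau_wg-g\|_{L^1(\rr^d)}:\ |w|\leq\e,\ g\geq0,\ N(g)+D_{B_n}(g)\leq M\big\}.
\]
Then $\lim_{\e\to0}\limsup_n\alpha_n(M,\e)=0$. Otherwise there would be $n_j\uparrow\infty$, $w_j\to0$ and $g_j$, with $N(g_j)+D_{B_{n_j}}(g_j)\leq M$ and $\inf_j\|\tau_{w_j}g_j-g_j\|_1>0$. This contradicts Lemma \ref{lc}.

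Let $U'\subset(0,T)\times\rr^d$ be compact. Let $Z_n$ be the set of $(t,x)\in U'$ at which $N(f_n(t,x,\cdot))+D_{B_n}(f_n(t,x,\cdot))>M$. Markov's inequality gives $|Z_n|\leq C/M$, and
\[
\sup_{|w|\leq\e}\|\tau_wf_n-f_n\|_{L^1(U'\times\rr^d)}\leq|U'|\,\alpha_n(M,\e)+2\int_{Z_n\times\rr^d}f_n.
\]
By the entropy and energy bounds, the last term tends to $0$ as $M\to\infty$, uniformly in $n$. Consequently,
\begin{equation}\label{vm}
\lim_{\e\to0}\limsup_n\sup_{|w|\leq\e}\|\tau_wf_n-f_n\|_{L^1(U'\times\rr^d)}=0.
\end{equation}

{\it Step 2.} Apply Lemma \ref{trans} with $U$ in the interior of $U'$. Choosing $K$ large, then $\e$ small, then $\delta$ small, we deduce from (\ref{vm}) that
\[
\lim_{\delta\to0}\limsup_n\sup_{|y|\leq\delta}\|\tau_yf_n-f_n\|_{L^1(U\times\bb_R)}=0.
\]
Translations act continuously on each $f_n$, so $\limsup_n$ may be replaced by $\sup_n$ here and in (\ref{vm}). The Riesz-Kolmogorov theorem gives relative compactness in $L^1_{loc}((0,T)\times\rr^{2d})$. The uniform bound on $\sup_{t\leq T}\iint f_n(1+|x|^2+|v|^2)$ extends it to $L^1([0,T]\times\rr^{2d})$.

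\smallskip
{\it Step 3.} With $B_n=B$, a diagonal extraction and Proposition \ref{rout}-(ii) prove (ii).

For (i), take $B_n=B^{(n)}$ and the solutions $f_n$ starting from $f_0$ given by Proposition \ref{rout}-(iii). A subsequence converges strongly and a.e.\ to a solution $f$ with cross section $B$, and $f_n(t)\rightharpoonup f(t)$ for every $t$. Hence $f(0)=f_0$. Since second moments are bounded, the momentum passes to the limit, and the energy and entropy are lower semicontinuous. Fatou's lemma handles the dissipation. This gives (\ref{hth}) and the bound on $E_T(f)$.

\smallskip
{\it Step 4.} Under $(A3)$, we integrate the estimate of Theorem \ref{rate} over $(t,x)\in U'$. By the Cauchy-Schwarz inequality, for $\e\leq1/2$,
\[
\sup_{|w|\leq\e}\|\tau_wf-f\|_{L^1(U'\times\bb_R)}\leq C|\log\e|^{-1/2}.
\]
For $|y|\leq\delta$ with $\delta$ small, we use Lemma \ref{trans} with $\e=1/K=\delta^{1/(12(d+2))}$. Its three terms are bounded by $C|\log\delta|^{-1}$, $C|\log\delta|^{-1/2}$ and $C\delta^{1/12}$. Writing $Y=(y,w)$, we obtain (iii).
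\end{proof}

It remains to prove the proposition.

\begin{proof}[Proof of Proposition \ref{rout}]
{\it Step 1.} Let $S^{(n)}$ and $S_n$ be the measures associated with $B^{(n)}$ and $B_n$. We use three facts, which are checked in the appendix. First, for every measurable $F\geq0$,
\begin{equation}\label{cv}
\iint B(|z|,\theta)F\Big(\frac{z+|z|\sigma}2\Big)d\sigma dz=\int\tilde A(y)F(y)dy.
\end{equation}
Note here that $(z+|z|\sigma)/2=v-v'_*=v'-v_*$. Second, $S$ is locally finite and
\begin{equation}\label{sn}
S^{(n)}=S\ \hbox{ outside }\bb_{1/n},\qquad S^{(n)}(\bb_{1/n})=S(\bb_{1/n}).
\end{equation}
Third, for each $R$ there is a locally bounded function $\omega_R(v_*)=o(|v_*|^2)$ such that, for all $\varphi\in C^1(\rr^d)$ supported in $\bb_R$,
\begin{equation}\label{om}
\iint B\,|\varphi'-\varphi|\,d\sigma dv+\int|\varphi(v_*+z)|S(dz)\leq\|\varphi\|_{C^1}\,\omega_R(v_*).
\end{equation}
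The same bound holds for $B^{(n)}$ and $S^{(n)}$, with the same $\omega_R$.

Let $R_i^n$ be the terms of Definition \ref{df} built from $f_n$ and $B_n$. For a test function $\varphi$ supported in $(0,T)\times\rr^d\times\bb_R$, (\ref{om}) implies
\begin{equation}\label{r12}
|\langle R^n_1,\varphi\rangle|+|\langle R^n_2,\varphi\rangle|\leq C_R\|\beta\|_\infty E_T(f_n)\int_0^T\sup_x\|\varphi(t,x,\cdot)\|_{C^1}dt.
\end{equation}

{\it Step 2: proof of (i).} Take $\beta=\beta_K$, so that $\|\beta\|_\infty=K$. The distribution $\mu=\cT\beta(f_n)-R_1^n-R_2^n$ is nonnegative, hence is a measure, and $\langle\mu,\chi\rangle\leq CK$ by (\ref{r12}). Thus $|\langle\mu,\chi\varphi\rangle|\leq CK\|\varphi\|_\infty$. Since
\[
K\cT h=\beta(f_n)\cT\chi+\chi(R_1^n+R_2^n+\mu),
\]
a second use of (\ref{r12}) gives (\ref{th}).

\smallskip
{\it Step 3: time continuity in (ii).} Let $0\leq\varphi\in C_c^\infty(\rr^{2d})$. In the inequality for $\beta_K(f_n)$, drop $R_3^n\geq0$ and use (\ref{r12}) and (\ref{tr}). This gives
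\[
\iint(f_n(t)-f_n(s))\varphi\geq-C_\varphi\big(K(t-s)+1/\log K\big)
\]
for a.e.\ $s<t$ in $[0,T]$, and then for all $s<t$ by weak continuity.

For an upper bound, let $0\leq\chi_R\leq1$ be a smooth cutoff equal to $1$ on a ball of radius $R$ of $\rr^{2d}$, centred at $0$ and containing the support of $\varphi$. Apply the last inequality to $\|\varphi\|_\infty\chi_R-\varphi\geq0$. The conservation of mass gives $|\iint(f_n(t)-f_n(s))\chi_R|\leq C/R^2$, whence
\[
\iint(f_n(t)-f_n(s))\varphi\leq C_\varphi R^{-2}+C_{\varphi,R}\big(K(t-s)+1/\log K\big).
\]
The maps $t\mapsto\iint f_n(t)\varphi$ are therefore equicontinuous on $[0,T]$. All the $f_n(t)$, $t\leq T$, lie in one weakly compact subset of $L^1$. By Ascoli's theorem, $f$ has a weakly continuous version, and $f_n(t)\rightharpoonup f(t)$ for all $t$. In particular its mass is constant.

The second moments and $\iint f\log^+f$ are weakly lower semicontinuous, and the moments control $\iint f\log^-f$. Together with Fatou's lemma for the dissipation, this shows that $E_T(f)<\infty$.

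\smallskip
{\it Step 4: the inequality in (ii).} We may assume that $f_n\to f$ a.e. Fix an admissible $\beta$ and a test function $\varphi\geq0$. Clearly $\cT\beta(f_n)\to\cT\beta(f)$ in the sense of distributions. Since $\omega_R(v)=o(|v|^2)$, the energy bound gives, for all $R$ and $T$,
\begin{equation}\label{wc}
\int_0^T\!\!\iint|f_n-f|\,\omega_R(v)\,dvdxdt\to0.
\end{equation}

By (\ref{om}) and (\ref{wc}), $S_n*(f_n-f)\to0$ in $L^1_{loc}$. By (\ref{sn}), with norms in $L^1([0,T]\times\rr^{2d})$,
\[
\|(S_n-S)*f\|\leq2S(\bb_1)\sup_{|w|\leq1/n}\|\tau_wf-f\|\to0.
\]
Since $\beta(f_n)-f_n\dot\beta(f_n)$ converges boundedly a.e., we get $R_1^n\to R_1$ in $L^1_{loc}$.

In $\langle R_2^n,\varphi\rangle$, replacing $(f_n)_*$ by $f_*$ creates an error which tends to $0$, by (\ref{om}) and (\ref{wc}). The remaining integrand converges a.e.\ and is dominated by the integrable function $\|\beta\|_\infty Bf_*|\varphi'-\varphi|$. Hence $\langle R_2^n,\varphi\rangle\to\langle R_2,\varphi\rangle$.

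Finally, the integrand of $R_3^n$ is nonnegative and converges for a.e.\ $(t,x,v,v_*,\sigma)$. By Fatou's lemma,
\[
\int R_3\varphi\leq\liminf_n\int R_3^n\varphi\leq\langle\cT\beta(f)-R_1-R_2,\varphi\rangle,
\]
which is Definition \ref{df}-(b).

\smallskip
{\it Step 5: proof of (iii).} We use the theorem of DiPerna-Lions \cite{dl1,dl2}, see also \cite{l1}, in the following form. \emph{Suppose that the total cross section is locally bounded and is $o(|z|^2)$ at infinity, and that $I_0<\infty$. Then there is a nonnegative $f\in C([0,\infty),L^1)$ with $f(0)=f_0$, such that the gain and loss terms divided by $1+f$ are locally integrable, and $\cT\beta(f)=\dot\beta(f)Q(f)$ for all $\beta\in C^1$ with $|\dot\beta(s)|\leq C/(1+s)$. This solution conserves mass and momentum, has energy at most that of $f_0$, satisfies (\ref{hth}), and has $E_T(f)\leq C(d,T,I_0)$.}

This applies to $B^{(n)}$. It also applies to every admissible $\beta$, since $0\leq\dot\beta(s)\leq\min(\dot\beta(0),\|\beta\|_\infty/s)$. Consider the identity
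\begin{align*}
\dot\beta(f)(f'f'_*-ff_*)={}&-[\beta(f)-f\dot\beta(f)](f'_*-f_*)+[f'_*\beta(f')-f_*\beta(f)]\\
&+f'_*[\beta(f)+\dot\beta(f)(f'-f)-\beta(f')],
\end{align*}
and integrate it against $B^{(n)}d\sigma dv_*$. By (\ref{cv}), the integrals of $f'_*$ and $f_*$ are $\tilde A^{(n)}*f$ and $A^{(n)}*f$. These are locally integrable in $(t,x,v)$, because both kernels are at most $C_n(1+|z|^2)$.

As $\lambda_0=0$ for $B^{(n)}$, the first term gives $R_1$. The second gives $R_2$ after exchanging pre- and post-collisional velocities. The third gives $R_3$, which is locally integrable by difference. So Definition \ref{df}-(b) holds, with equality.
\end{proof}

\section{Appendix}

The smoothing property of the gain term is due to Lions \cite{l1}. To keep track of the constants, we reproduce the argument of Bouchut-Desvillettes \cite{bd}.

\begin{lem}\label{gain}
(i) Let $B=\Phi(|z|)b(\theta)$, with $\Phi,b$ bounded and $\Phi$ supported in $[0,r]$. If $g\in L^1(\rr^d)$ and $0\leq g\leq K$, then
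\[
\int|\xi|^{d-1}|\widehat{Q^+(g)}(\xi)|^2d\xi\leq C_d\,r\,\|b\|_\infty^2\,\|\Phi(|\cdot|)\|_{L^2(\rr^d)}^2K^3\|g\|_1.
\]
(ii) Let $B$ be bounded and vanish for large $|z|$. If $\sup_nN(f_n)<\infty$, then $(Q^+(f_n))$ is relatively compact in $L^1(\rr^d)$.
\end{lem}

\begin{proof}
(i) Set $F(v,v_*)=\Phi(|z|)gg_*$ and
\[
H(\xi,\zeta)=\iint Fe^{-i\xi\cdot(v+v_*)/2-i\zeta\cdot z/2}dvdv_*.
\]
We have $\widehat{Q^+(g)}(\xi)=\iiint b(\theta)Fe^{-i\xi\cdot v'}d\sigma dv_*dv$. Apply to $\sigma$ the reflection exchanging $z/|z|$ and $\xi/|\xi|$. This gives Bobylev's identity
\[
\widehat{Q^+(g)}(\xi)=\int_{\sph}b(\theta_{\xi,\sigma})H(\xi,|\xi|\sigma)d\sigma,
\]
where $\theta_{\xi,\sigma}$ is the angle between $\xi$ and $\sigma$. For $\phi\in H^1(\rr^d)$ and $s>0$, integration along rays shows that $s^{d-1}\int_{\sph}|\phi(s\sigma)|^2d\sigma\leq2\int|\phi||\nabla\phi|$. We use this with $\phi=H(\xi,\cdot)$ and $s=|\xi|$. By the Cauchy-Schwarz inequality and Plancherel's theorem,
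\[
\int|\xi|^{d-1}|\widehat{Q^+(g)}|^2d\xi\leq C\|b\|_\infty^2\|H\|_2\|\nabla_\zeta H\|_2\leq Cr\|b\|_\infty^2\|F\|_2^2.
\]
Finally, $\|F\|_2^2\leq\|\Phi(|\cdot|)\|_2^2K^3\|g\|_1$.

(ii) Let $g_n=\min(f_n,K)\un_{\bb_K}$ with $K\geq2$. Uniformly in $n$,
\[
\|Q^+(f_n)-Q^+(g_n)\|_1\leq2\|A\|_\infty\|f_n\|_1\|f_n-g_n\|_1\leq C/\log K.
\]
For any cross section, the gain term of $g_n$ is supported in $\bb_{2K}$. Replacing $B$ by another kernel $B'$ changes it pointwise by at most $K^2\iint|B-B'|d\sigma dz$. This can be made arbitrarily small with $B'$ a finite sum of products as in (i). For such a $B'$, the gain terms of the $g_n$ are bounded in $L^\infty\cap H^{(d-1)/2}$, so they are relatively compact in $L^1$ by Rellich's theorem. Hence $(Q^+(f_n))$ is totally bounded.
\end{proof}

Next comes a crude velocity averaging lemma, of the type proved in \cite{glps,dlm}.

\begin{lem}\label{avg}
Let $h:\rr^{1+2d}\to[0,1]$ be measurable, supported in a compact set $\cK$, and satisfy (\ref{th}). For $\psi\in C_c^\infty(\rr^d)$, set $h_\psi(t,x)=\int h\psi\,dv$. For all $y\in\rr^{1+d}$ with $|y|\leq1$,
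\[
\|\tau_yh_\psi-h_\psi\|_{L^1(\rr^{1+d})}\leq C_\cK(1+\Lambda)\|\psi\|_{C^1}|y|^{1/6}.
\]
\end{lem}

\begin{proof}
Normalize $\|\psi\|_{C^1}=1$ and choose $R$ with $|v|\leq R$ on $\cK$. For $\Theta\in C_c^\infty(\rr^{1+d})$ and $\lambda>0$, the function
\[
\varphi(t,x,v)=\psi(v)\int_0^\infty e^{-\lambda s}\Theta(t+s,x+sv)ds
\]
solves $\lambda\varphi-\cT\varphi=\psi\Theta$. Thus $\int h_\psi\Theta=\lambda\int h\varphi+\langle\cT h,\varphi\rangle$. The Fourier transform of $\varphi$ in $(t,x)$ is $\psi(v)\hat\Theta(\xi_0,\xi)/(\lambda-i(\xi_0+v\cdot\xi))$. Separating the cases $|\xi_0|\leq2R|\xi|$ and $|\xi_0|>2R|\xi|$, one finds
\[
\int_{\bb_R}\frac{\lambda^2\,dv}{\lambda^2+|\xi_0+v\cdot\xi|^2}\leq\frac{C\lambda}{|(\xi_0,\xi)|}.
\]
We estimate $\lambda\int h\varphi$ by the Cauchy-Schwarz inequality, and $\langle\cT h,\varphi\rangle$ by (\ref{th}):
\[
\Big|\int h_\psi\Theta\Big|\leq C\lambda^{1/2}\|\Theta\|_{\dot H^{-1/2}}+C\Lambda\big(\lambda^{-1}\|\Theta\|_\infty+\lambda^{-2}\|\nabla\Theta\|_\infty\big).
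\]
Let $\zeta_\e$, $\e\leq1$, be an even standard mollifier on $\rr^{1+d}$. Take $\Theta=(\zeta_\e-\zeta_{\e/2})*\Theta_0$, where $\Theta_0$ is the sign of $(\zeta_\e-\zeta_{\e/2})*h_\psi$. Since $\Theta_0$ is supported in a fixed compact set,
\[
\|\Theta\|_{\dot H^{-1/2}}\leq C\e^{1/2},\qquad\|\Theta\|_\infty\leq2,\qquad\|\nabla\Theta\|_\infty\leq C/\e.
\]
The choice $\lambda=\e^{-3/5}$ gives $\|(\zeta_\e-\zeta_{\e/2})*h_\psi\|_1\leq C(1+\Lambda)\e^{1/5}$. Summing over dyadic scales, we get the same bound for $\|h_\psi-\zeta_\e*h_\psi\|_1$. Hence
\[
\|\tau_yh_\psi-h_\psi\|_1\leq C(1+\Lambda)\e^{1/5}+C|y|/\e,
\]
and we take $\e=|y|^{5/6}$.
\end{proof}

\begin{proof}[Proof of (\ref{cv})]
Both sides are rotation invariant in $F$, so we may take $F$ radial. Since $|z+|z|\sigma|/2=|z|\cos(\theta/2)$, it suffices to dilate $z$ by $\cos(\theta/2)$ at fixed $\theta$. This preserves the measure $|z|^{-d}dz$.
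\end{proof}

\begin{proof}[Proof of (\ref{sn})]
The first claim is clear from the definition of $\tilde A$. Write $c=\cos(\theta/2)$. For $0<\e<s$,
\[
\int_{\e\leq|z|\leq s}(\tilde A-A)dz=|\sph|\int_{\sph}\Big(\int_s^{s/c}k(r,\theta)\frac{dr}r-\int_\e^{\e/c}k(r,\theta)\frac{dr}r\Big)d\sigma.
\]
As $\e\to0$, the subtracted term tends to $\lambda_0$, by $(A2)$. Therefore
\[
S(\bb_s)=|\sph|\int_{\sph}\int_s^{s/c}k(r,\theta)\frac{dr}r\,d\sigma<\infty.
\]
For $s\geq1/n$, this expression is the same for $B$ and $B^{(n)}$.
\end{proof}

\begin{proof}[Proof of (\ref{om})]
By $(A2)$, $A$ is locally bounded away from $0$, and $A(z)\leq C|z|^{-d}$ for $|z|\leq1$. Since $\cos(\theta/2)\geq2^{-1/2}$, we also have $A(z)\leq\tilde A(z)\leq2^{d/2}A(\sqrt2z)$.

As $|v'-v|\leq|z|$, the region $|z|\leq1$ contributes at most
\[
\|\nabla\varphi\|_\infty\int_{\bb_1}|z|A(z)dz+\|\varphi\|_\infty S(\bb_1)\leq C\|\varphi\|_{C^1}.
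\]
In the region $|z|>1$, we bound $|\varphi'-\varphi|$ by $|\varphi'|+|\varphi|$ and use (\ref{cv}) for the first term. Since $|v'-v_*|\geq1/2$ there, this region contributes at most
\[
3\|\varphi\|_\infty\int_{\bb_R}\tilde A(u-v_*)\un_{\{|u-v_*|\geq1/2\}}du.
\]
This is locally bounded in $v_*$ and is $o(|v_*|^2)$. The same bounds hold for $B^{(n)}\leq B$ and, by (\ref{sn}), for $S^{(n)}$.
\end{proof}

\end{document}
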